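\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\conj}{\triangleright}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of twist equivalence over Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reflections of a Coxeter group carry two natural rack cocycles: Bazlov's cocycle $q^+$, which underlies the Fomin--Kirillov algebras, and the constant cocycle $q^-\equiv-1$. Carnovale and Maret showed that they are twist equivalent when the Coxeter matrix has finite entries. We give a self-contained proof of about one page, based on one identity between Clifford operators and one observation on palindromes. The twisting cocycle has values in $\{\pm1\}$, and infinite entries are allowed. The same operators decide when $q^+$ and $q^-$ are cohomologous.
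\end{abstract}

\section{Introduction}

A conjugation-stable subset $X$ of a group $G$, together with a rack cocycle, determines a Nichols algebra. Such algebras are central to the classification of pointed Hopf algebras \cite{AG}. A $2$-cocycle of $G$ can be used to twist the rack cocycle, and this leaves the Hilbert series of the Nichols algebra unchanged \cite{AFGV,MO}. It is therefore useful to know which rack cocycles are twists of one another.

We consider the set $T$ of reflections in a Coxeter group $W$. The signs with which $W$ permutes the positive roots form a rack cocycle $q^+$ on $T$. It goes back to \cite{FK,MS} for symmetric groups, and to Bazlov's model for Schubert calculus \cite{Bazlov} for finite $W$. The problem is to compare it with the constant cocycle $q^-\equiv-1$.

Vendramin \cite{Vendramin} proved that $q^+$ and $q^-$ are twist equivalent for symmetric groups, by finding a suitable section of a Schur cover. Carnovale and Maret \cite[Theorem 2.8]{CM} extended this to all finitely generated Coxeter groups whose Coxeter matrix has finite entries, and theirs is the only earlier proof in this generality that we know. They present a central extension of $W$ by generators and relations, and define a section recursively along a conjugacy graph. Stembridge's analysis of reduced words for reflections \cite{Stembridge} shows that the section is well defined. An induction on length, involving Chebyshev polynomials, then determines its behaviour under conjugation.

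We keep Vendramin's idea of reading the twist off a section, but reverse the order of the construction. We first lift all reflections at once, sending each to Clifford multiplication by its positive root. The conjugation rule for these lifts is a one-line computation. That rule alone forces the Coxeter relations to hold up to sign, and the resulting projective representation of $W$ provides the twist. The proof involves no reduced expressions and no case distinctions. It does not use the structure theory of Clifford algebras or Pin groups either, so degenerate forms and infinite entries need no separate treatment.

Both ingredients are known. The use of Clifford multiplication for projective representations of finite reflection groups goes back to Schur \cite{Schur} and Morris \cite{Morris}; see also \cite{BCT}. The operators on the exterior algebra are Chevalley's \cite{Chevalley}. Closest to our use of them is Kabaya \cite[\S4]{Kabaya}, who realizes the quandle of roots of \cite[\S1.3.5]{AG} by conjugation in a Pin group when $W$ is finite, and comments on the infinite case; his computation is our \eqref{eq:reflect}. Lemma~\ref{lem:extend} is the \emph{presentation by conjugation} of a Coxeter group, see \cite[\S3]{Hofmann} and, for Weyl groups, \cite[Theorem 3.1]{MR}. Its proof is essentially a calculation found in \cite[\S3]{Akita}. Our contribution is the observation that these two elementary facts, both proved below, give the whole theorem.

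In \S\ref{sec:basic} we fix notation and state the result (Theorem~\ref{thm:main}). It is proved in \S\S\ref{sec:extend}--\ref{sec:cocycle}. The remaining parts are complements: \S\ref{sec:cohomologous} determines when the two cocycles are cohomologous, and \S\ref{sec:applications} recovers the consequences for Hilbert series.

\section{Basic Notions}\label{sec:basic}

\subsection{Coxeter groups and roots}

Let $W$ be the Coxeter group with generating set $S=\{s_1,\ldots,s_l\}$ and Coxeter matrix $(m_{ij})$, where $m_{ij}=\infty$ is allowed. Its defining relations are $(s_is_j)^{m_{ij}}=1$ for $m_{ij}<\infty$. We write $w\conj y=wyw^{-1}$, and $T=W\conj S$ is the set of reflections.

Let $V$ be the real vector space with basis $\alpha_1,\ldots,\alpha_l$ and symmetric bilinear form $(\alpha_i,\alpha_j)=-\cos(\pi/m_{ij})$, read as $-1$ if $m_{ij}=\infty$. We need only those facts on the geometric representation that enter the definition of $q^+$, see \cite[\S\S5.3, 5.4, 5.7]{Humphreys}. The group $W$ acts on $V$ by isometries, with $s_i$ acting as the reflection along $\alpha_i$. The set of roots $\{w(\alpha_i)\}$ is the disjoint union of the set $\Phi^+$ of positive roots and of $-\Phi^+$. There is a bijection $T\to\Phi^+$, $x\mapsto\alpha_x$, such that
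\begin{equation}\label{eq:roots}
(\alpha_x,\alpha_x)=1,\qquad x(v)=v-2(\alpha_x,v)\alpha_x,\qquad w(\alpha_x)=\pm\alpha_{w\conj x}
\end{equation}
for all $x\in T$, $v\in V$ and $w\in W$.

\subsection{Rack cocycles and twists}

A conjugation-stable subset $X$ of a group $G$ is a rack under $\conj$. A \emph{rack cocycle} on $X$ is a map $q\colon X\times X\to\Cc^*$ with
\begin{equation}\label{eq:rack}
q(x,y\conj z)\,q(y,z)=q(x\conj y,x\conj z)\,q(x,z)\qquad(x,y,z\in X).
\end{equation}
For a subgroup $A$ of $\Cc^*$, we let $Z^2(G,A)$ be the set of maps $\phi\colon G\times G\to A$ with $\phi(a,b)\phi(ab,c)=\phi(b,c)\phi(a,bc)$ for all $a,b,c\in G$.

\begin{defi}[\cite{AFGV,AG,CM}]
Two rack cocycles $q,q'$ on $X$ are \emph{twist equivalent} if, for some $\phi\in Z^2(G,\Cc^*)$,
\[
q(x,y)=\phi(x,y)\,\phi(x\conj y,x)^{-1}\,q'(x,y)\qquad(x,y\in X).
\]
They are \emph{cohomologous} if, for some $\gamma\colon X\to\Cc^*$,
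\[
q(x,y)=\gamma(x\conj y)^{-1}\,q'(x,y)\,\gamma(y)\qquad(x,y\in X).
\]
\end{defi}

\subsection{The two cocycles on the rack of reflections}

For $w\in W$ and $y\in T$, define signs $q^\pm(w,y)$ by
\begin{equation}\label{eq:q}
w(\alpha_y)=q^+(w,y)\,\alpha_{w\conj y},\qquad q^-(w,y)=\det(w).
\end{equation}
Thus $q^+(w,y)=1$ exactly when $w(\alpha_y)\in\Phi^+$, and $q^-\equiv-1$ on $T\times T$. The restrictions of $q^\pm$ to $T\times T$ are rack cocycles, since both sides of \eqref{eq:rack} equal $q^\pm(xy,z)$. When all $m_{ij}$ are finite, the following is the theorem of Carnovale and Maret.

\begin{thm}\label{thm:main}
For every Coxeter matrix, the cocycles $q^+$ and $q^-$ on $T$ are twist equivalent. More precisely, there is $\phi\in Z^2(W,\{\pm1\})$ such that
\begin{equation}\label{eq:twist}
q^+(x,y)=\phi(x,y)\,\phi(x\conj y,x)^{-1}\,q^-(x,y)\qquad(x,y\in T).
\end{equation}
\end{thm}

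\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Extending maps from $T$ to $W$}\label{sec:extend}

\begin{lem}\label{lem:extend}
Let $G$ be a group, and let $f\colon T\to G$ satisfy $f(xyx)=f(x)f(y)f(x)$ for all $x,y\in T$. Then $f$ extends to a homomorphism $W\to G$.
\end{lem}

\begin{proof}
Taking $y=x$ gives $f(x)^2=1$. Applying the hypothesis repeatedly shows that $f$ is multiplicative on palindromes of odd length:
\begin{equation}\label{eq:palindrome}
f(x_1\cdots x_k\cdots x_1)=f(x_1)\cdots f(x_k)\cdots f(x_1)\qquad(x_1,\ldots,x_k\in T).
\end{equation}
If $m=m_{ij}<\infty$, the word $(s_is_j)^{m-1}s_i$ is such a palindrome, and it equals $s_j$ in $W$. Hence $(f(s_i)f(s_j))^m=f(s_j)^2=1$, so $f|_S$ extends to a homomorphism $W\to G$. Every reflection is an odd palindrome in $S$, so by \eqref{eq:palindrome} this homomorphism agrees with $f$ on $T$.
\end{proof}

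\subsection{Lifting the reflections}\label{sec:lift}

Let $\Lambda$ be the exterior algebra of $V$.

\begin{lem}\label{lem:lift}
There are operators $e_x\in\GL(\Lambda)$, for $x\in T$, such that
\begin{equation}\label{eq:key}
e_x^2=1,\qquad e_xe_ye_x=-q^+(x,y)\,e_{x\conj y}\qquad(x,y\in T).
\end{equation}
\end{lem}

\begin{proof}
For $v\in V$, let $\lambda_v$ be left multiplication by $v$ on $\Lambda$. Let $\iota_v$ be the usual contraction with the linear form $(v,\cdot)$, so that
\[
\iota_v(1)=0,\qquad\iota_v(u\wedge\omega)=(v,u)\,\omega-u\wedge\iota_v(\omega)\qquad(u\in V,\ \omega\in\Lambda).
\]
Then $\lambda_v^2=0$ and $\iota_v\lambda_v+\lambda_v\iota_v=(v,v)$. Also $\iota_v^2=0$, because $\iota_v^2(u\wedge\omega)=u\wedge\iota_v^2(\omega)$. So the operator $e(v):=\lambda_v+\iota_v$, which is linear in $v$, satisfies $e(v)^2=(v,v)$. Polarizing,
\begin{equation}\label{eq:clifford}
e(u)e(v)+e(v)e(u)=2(u,v).
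\end{equation}
Put $e_x:=e(\alpha_x)$. By \eqref{eq:roots} and \eqref{eq:clifford} we have $e_x^2=1$ and
\begin{equation}\label{eq:reflect}
e_x\,e(v)\,e_x=2(\alpha_x,v)\,e_x-e(v)=-e(x(v)).
\end{equation}
Now take $v=\alpha_y$ and use \eqref{eq:q}.
\end{proof}

\subsection{The twisting cocycle}\label{sec:cocycle}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:key} and Lemma~\ref{lem:extend}, the map $x\mapsto\pm e_x$ extends to a homomorphism $F\colon W\to\GL(\Lambda)/\{\pm1\}$. Choose a representative $\rho(w)\in\GL(\Lambda)$ of each $F(w)$, with $\rho(1)=1$ and $\rho(x)=e_x$ for $x\in T$. Then
\[
\rho(a)\rho(b)=\phi(a,b)\,\rho(ab)\qquad(a,b\in W)
\]
for unique signs $\phi(a,b)$, and associativity gives $\phi\in Z^2(W,\{\pm1\})$. For $x,y\in T$ we have $(x\conj y)x=xy$, so \eqref{eq:key} yields
\[
\phi(x,y)\,\rho(xy)=e_xe_y=-q^+(x,y)\,e_{x\conj y}\,e_x=-q^+(x,y)\,\phi(x\conj y,x)\,\rho(xy).
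\]
Cancelling $\rho(xy)$ gives \eqref{eq:twist}.
\end{proof}

\begin{rem}
The identity \eqref{eq:twist} holds on all of $W\times T$. Indeed, if $w=x_1\cdots x_k$ with $x_1,\ldots,x_k\in T$, then $\rho(w)=\pm e_{x_1}\cdots e_{x_k}$, so \eqref{eq:reflect} gives
\[
\rho(w)\,e_y\,\rho(w)^{-1}=(-1)^k e(w(\alpha_y))=q^-(w,y)\,q^+(w,y)\,e_{w\conj y}.
\]
Multiply on the right by $\rho(w)$ and cancel $\rho(wy)$ as before.
\end{rem}

\subsection{When the cocycles are cohomologous}\label{sec:cohomologous}

So far the Coxeter relations were needed only up to sign. The signs are easily found. Let $i\neq j$ and $m=m_{ij}<\infty$, and put $g=-e_{s_i}e_{s_j}$. By \eqref{eq:clifford}, $g+g^{-1}=2\cos(\pi/m)$. Thus $g$ is annihilated by $X^2-2\cos(\pi/m)X+1$. This polynomial has the distinct roots $\exp(\pm\pi\sqrt{-1}/m)$, so it divides $X^m+1$. Hence $g^m=-1$, that is,
\begin{equation}\label{eq:signs}
(e_{s_i}e_{s_j})^{m_{ij}}=(-1)^{m_{ij}+1}.
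\end{equation}
For finite entries, the equivalence of 1 and 3 below is part of \cite[Theorem 3.10]{CM}.

\begin{thm}\label{thm:cohomologous}
For every Coxeter matrix, these conditions are equivalent:
\begin{enumerate}
\item Each $m_{ij}$ is odd or infinite.
\item The map $s_i\mapsto e_{s_i}$ extends to a homomorphism $\sigma\colon W\to\GL(\Lambda)$.
\item The cocycle $q^+$ is cohomologous to $q^-$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition 1 implies 2 by \eqref{eq:signs}.

Assume 2. Then $\sigma$ lifts $F$, so $\sigma(x)=\gamma(x)e_x$ for some $\gamma\colon T\to\{\pm1\}$. By \eqref{eq:key}, the equality $\sigma(x)\sigma(y)\sigma(x)=\sigma(x\conj y)$ reads $-q^+(x,y)\gamma(y)=\gamma(x\conj y)$. All factors are signs, so 3 follows.

Assume 3, say $q^+(x,y)=-\gamma(x\conj y)^{-1}\gamma(y)$, and put $h_y=\gamma(y)^{-1}e_y$. Then \eqref{eq:key} becomes $e_xh_ye_x=h_{x\conj y}$. Suppose that $m=m_{ij}$ is finite and even. The palindrome $(s_is_j)^{m-1}s_i$ then has middle letter $s_j$, and it equals $s_j$ in $W$. Conjugating $h_{s_j}$ from the middle outwards gives
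\[
\gamma(s_j)^{-1}(e_{s_i}e_{s_j})^{m-1}e_{s_i}=\gamma(s_j)^{-1}e_{s_j}.
\]
So $(e_{s_i}e_{s_j})^m=1$, contradicting \eqref{eq:signs}. This proves 1.
\end{proof}

\begin{rem}
The extension $\widetilde W$ used in \cite{CM} has generators $t_1,\ldots,t_l$ and a central generator $z$, with $z^2=1$ and $(t_it_j)^{m_{ij}}=z^{m_{ij}+1}$. By \eqref{eq:signs}, it acts on $\Lambda$ through $t_i\mapsto e_{s_i}$ and $z\mapsto-1$, which confirms that $z\neq1$. The section of \cite{CM} is built on $T$ from $s_i\mapsto t_i$ by steps from $y\neq s_i$ to $s_i\conj y$, each of which conjugates by $t_i$ and multiplies by $z$. We have $q^+(s_i,y)=1$ for $y\neq s_i$, since $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$ \cite[\S5.6]{Humphreys}. So by \eqref{eq:key} the recursively defined lift of $x\in T$ acts on $\Lambda$ as $e_x$.
\end{rem}

\section{Applications to Nichols algebras}\label{sec:applications}

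Let $W$ be finite. The braid group on $n$ strands acts on $(\Cc T)^{\otimes n}$ in two ways: its $k$-th generator acts by the operator $c_k^\pm$ that applies $x\otimes y\mapsto q^\pm(x,y)\,(x\conj y)\otimes x$ in positions $k,k+1$. Let $\Omega_n^\pm$ be the sum of the operators attached to the shortest positive braid lifts of the $n!$ permutations. The Nichols algebra $\B(T,q^\pm)$ is the quotient of the tensor algebra of $\Cc T$ by $\bigoplus_{n\geq2}\Ker\Omega_n^\pm$. Its quadratic approximation is the quotient by the ideal generated by $\Ker\Omega_2^\pm$. The degree $n$ part of this ideal is $\sum_k\Ker(1+c_k^\pm)$.

We recover \cite[Corollary 4.1]{CM} by the standard twisting argument of \cite[\S3.4]{AFGV}, written in terms of the operators $e_x$.

\begin{cor}
The Hilbert series of $\B(T,q^+)$ and $\B(T,q^-)$ coincide, as do those of their quadratic approximations. If one of the two Nichols algebras is quadratic, so is the other.
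\end{cor}

\begin{proof}
For $x_1,\ldots,x_n\in T$, define a sign $\delta$ by $e_{x_1}\cdots e_{x_n}=\delta\,\rho(x_1\cdots x_n)$. Let $D_n$ be the invertible operator that multiplies $x_1\otimes\cdots\otimes x_n$ by $\delta$. Replacing $(x_k,x_{k+1})$ by $(x_k\conj x_{k+1},x_k)$ preserves the product in $W$, and by \eqref{eq:key} it multiplies $\delta$ by $-q^+(x_k,x_{k+1})$. Hence $D_nc_k^+=c_k^-D_n$ for all $k$. Therefore $D_n$ maps $\Ker\Omega_n^+$ onto $\Ker\Omega_n^-$, and $\sum_k\Ker(1+c_k^+)$ onto $\sum_k\Ker(1+c_k^-)$. All three claims follow.
\end{proof}

\end{document}
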